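\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\germ}{\operatorname{germ}}
\newcommand{\ld}{\backslash}

\begin{document}

\title[Loops in Topologically 1-Based Structures]{Loops and Groups in Topologically 1-Based T-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castle and Hasson showed that a non-trivial, topologically 1-based t-minimal structure with the independent neighborhood property carries an open type-definable abelian topological group which is locally linear. We give a short proof of this theorem.

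Non-triviality alone yields an open topological loop. By 1-basedness, the infinitesimal neighborhood of any type in such a loop is closed under a Mal'tsev operation. This one closure property gives associativity, commutativity and local linearity. No group configuration theorem is needed, and the only outside input is two basic facts from Johnson's dimension theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Castle and Hasson \cite{CH}, which finds an abelian group in every non-trivial linear structure from a large class of tame topological structures. The statement is as follows (for the terminology, see Section \ref{S: tmin} and Definitions \ref{D: 1-based}, \ref{D: triangle} and \ref{D: loc lin}):

\begin{introtheorem}[Castle--Hasson]\label{T: intro}
Suppose $\mathcal M$ is sufficiently saturated and t-minimal, has the independent neighborhood property, and is non-trivial and topologically 1-based. Then there is an abelian group $G$, type-definable over a countable set $A$, such that:
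\begin{enumerate}
\item The universe of $G$ is an open subset of $M$.
\item The subspace topology is a group topology on $G$.
\item $G$ is locally linear.
\end{enumerate}
\end{introtheorem}

As in \cite{CH}, algebraic closure is not assumed to satisfy exchange.

\subsection{Background}
Theorem \ref{T: intro} has two ancestors in stability theory: Hrushovski's construction of a group from a non-trivial locally modular regular type \cite{Hr}, and the description of 1-based groups by Hrushovski and Pillay \cite{HP}. Topological versions were obtained by Peterzil \cite{Pe} and Loveys and Peterzil \cite{LP} for o-minimal structures, and by Maalouf \cite{Ma} for C-minimal structures with exchange. The setting of \cite{CH} rests on Johnson's dimension theory \cite{Jo}, and includes all visceral, dense weakly o-minimal and dense C-minimal theories. Johnson has since studied topologies on definable groups in t-minimal theories \cite{Jo2}, but there the group is given in advance.

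The only earlier proof of Theorem \ref{T: intro} that we know is the original one. It first shows that the fibers of an infinitesimal neighborhood are equal or disjoint. From this it builds a regular groupoid spine, extends the spine to a type-definable groupoid, and extracts a group by eliminating certain hyperimaginaries. The group is then made topological by a method of Ma\v{r}\'ikov\'a and shown to be locally linear. Finally, commutativity is deduced from a theorem on families of subgroups.

\subsection{Loops and Mal'tsev Operations}
Our starting point is that the local linearity argument does not need a group. It works in a \textit{loop}, that is, without associativity, and it can therefore be used to produce the group.

Indeed, if three points witness non-triviality, their infinitesimal neighborhood is a Latin square with continuous operations. This gives an open topological loop $Q$ at once. Let $P$ be the infinitesimal neighborhood of a type in $Q^n$. By 1-basedness, the translates of $P$ by elements close to a generic $b$ are equal or disjoint. It follows that $P$ is closed under
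\[m_b(x,y,z)=(z\cdot b)/(x\ld(y\cdot b)),\]
which is a Mal'tsev operation. We use this twice. When $P$ is a piece of the multiplication table of $Q$, a three-line computation shows that $P$ is the table of an abelian group. In that group $m_b(x,y,z)=x-y+z$, so a second application shows that every type is locally a coset.

Thus we need no groupoids, no quotients, no repair of the topology and no families of subgroups. We also never use additivity or sub-additivity of dimension.

Several ingredients come from earlier work. Witnesses and infinitesimal neighborhoods are used as in \cite[\S\S 2--4]{CH}, which follows \cite{Pe2}; Lemma \ref{L: witness} condenses what we need from those sections. Proposition \ref{P: fibers} is one direction of \cite[Theorem 2]{CH}. Our proof keeps their idea of comparing a fiber with a conjugate having the same germ, but needs only one-sided independence. Translation by a generic tuple is the method of \cite[\S 11]{CH}, modeled on \cite{HP}, and the passage from infinitesimals to a countable intersection of open sets is as in \cite[\S 10]{CH}. The algebra is classical. Mal'tsev operations go back to \cite{Mal}, and Lemma \ref{L: abelian} is the Eckmann--Hilton argument \cite{EH} in the form familiar from the work of Smith \cite{Sm} and Gumm \cite{Gu} on affine algebras. A different combinatorial route to an abelian group, starting from a relation of arity at least four, appears in \cite[\S 3]{CPS}. What is new here is the use of loops to obtain the group and its structure from a single lemma.

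\subsection{Summary of the Paper}
Section \ref{S: tmin} describes infinitesimal neighborhoods, and Section \ref{S: 1-based} contains the only direct use of 1-basedness. Section \ref{S: loops} constructs loops and proves the closure property. Theorem \ref{T: intro} is deduced in Section \ref{S: group}. No result of \cite{CH} is assumed.

In \cite[\S 11]{CH}, local linearity is defined after naming the parameters of $G$, so it concerns types over sets containing $A$. We follow this convention. Section \ref{S: parameters} is a supplement, not needed for Theorem \ref{T: intro}, which shows that the convention can be dropped.

\subsection{Notation and conventions}
\textit{Sufficiently saturated} means $\kappa$-saturated and strongly $\kappa$-homogeneous, for a fixed uncountable $\kappa$ exceeding the size of the language. \textit{Small} means of size below $\kappa$, and \textit{parameter sets} are small subsets of $\mathcal M^{eq}$. \textit{Definable} means definable with parameters from $\mathcal M$. Tuples are finite and real, except that the parameters $t$, $s$ and $g$ may be imaginary. The \textit{locus} of a type is its set of realizations in $\mathcal M$. For a set $X$ of pairs, $X_y=\{x:(x,y)\in X\}$.

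\section{T-minimality and Infinitesimal Neighborhoods}\label{S: tmin}

\textbf{Throughout, $\mathcal M$ is a sufficiently saturated structure carrying a Hausdorff topology with a $\emptyset$-definable basis, and $\mathcal M$ is t-minimal.} The last condition says that a definable subset of $M$ has non-empty interior exactly when it is infinite. Powers of $M$ have the product topology. By saturation, any small family of neighborhoods of a point has a basic neighborhood in its intersection. So small intersections of open sets are open, which we use without comment.

\subsection{Dimension}
A tuple is \textit{independent} over $A$ if none of its coordinates is algebraic over $A$ and the remaining ones. A \textit{basis} of $a$ over $A$ is a subtuple $u$, independent over $A$, with $a\in\acl(Au)$. Equivalently, $u$ is a minimal subtuple with $a\in\acl(Au)$. We quote the following from \cite[Proposition 2.25 and Theorem 1.7(3)]{Jo}.

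\begin{fact}\label{F: dim}
Let $A$ be a parameter set.
\begin{enumerate}
\item All bases of a tuple $a$ over $A$ have the same length, denoted $\dim(a/A)$.
\item An $A$-definable subset of $M^n$ has non-empty interior if and only if it contains a tuple independent over $A$.
\end{enumerate}
\end{fact}

By (1), if $A\subset B$ and $\dim(a/B)=\dim(a/A)$, then each basis of $a$ over $A$ is a basis over $B$. By (2), every non-empty open set contains a tuple independent over any given parameter set. Also, if $u$ is independent over $A$, then \textit{every $A$-definable set $X$ containing $u$ is a neighborhood of $u$}, since $X-\operatorname{int}(X)$ has no interior. Hence the locus of $\tp(u/A)$ is open.

\begin{assumption}
\textbf{From now on, $\mathcal M$ has the independent neighborhood property.} That is, for all $a$ and $A$, each neighborhood of $a$ contains a neighborhood of $a$ definable over some $t$ with $\dim(a/At)=\dim(a/A)$.
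\end{assumption}

Taking interiors, we may suppose the smaller neighborhood is open. Given a further tuple $b$, we may instead require $\dim(ab/At)=\dim(ab/A)$: apply the property to $ab$ and project.

\subsection{Infinitesimal Neighborhoods}
Fix an $|M|^+$-saturated extension $\mathcal N\succ\mathcal M$. Definable sets and functions are extended to $\mathcal N$ without change of notation.

\begin{definition}
For $a\in M^n$, let $\mu(a)\subset N^n$ be the intersection of all definable neighborhoods of $a$. Let $\mu(a/A)$ be the set of realizations of $\tp(a/A)$ in $\mu(a)$.
\end{definition}

By compactness, a definable condition holds on $\mu(a)$ if and only if it holds near $a$. A definable function $f$ continuous at $a$ maps $\mu(a)$ into $\mu(f(a))$. Directly from the definition, $\mu(ab)=\mu(a)\times\mu(b)$ and
\begin{equation}\label{E: fiber}
\mu(ab/A)_b=\mu(a/Ab).
\end{equation}

Let $u=\pi(a)$ be a basis of $a$ over $A$, where $\pi$ is a coordinate projection. As $a\in\acl(Au)$, there is an $A$-definable set $X\ni a$ such that $X\cap\pi^{-1}(u)$ is finite. We call any such $X$ a \textit{witness} for $a$ over $A$.

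\begin{lemma}\label{L: witness}
Let $u$, $\pi$ and $X$ be as above.
\begin{enumerate}
\item $\mu(a/A)=X\cap\mu(a)$.
\item $\pi:\mu(a/A)\to\mu(u)$ is a bijection. Its inverse is the restriction of a definable function continuous on a neighborhood of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an open set $U$ \textit{good} if $X\cap U\cap\pi^{-1}(u)=\{a\}$ and $U$ is definable over some $t$ with $u$ independent over $At$. By the Hausdorff and independent neighborhood properties, the good sets form a neighborhood basis at $a$.

Let $U$ be good, with parameter $t$, and let $Y\ni a$ be $A$-definable. The condition
\[\text{`$X\cap U$ has exactly one point above $v$, and this point lies in $Y$'}\]
is $At$-definable and holds for $v=u$. So it holds for all $v$ near $u$. Write $f_U(v)$ for the point in question. If $U'\subset U$ is also good, then $f_{U'}=f_U$ near $u$. Hence $f_U$ is continuous at $u$. Continuity of $f_U$ at a point is an $At$-definable condition, so it holds near $u$.

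It also follows that all the $f_U$ restrict to the same map $f$ on $\mu(u)$. Its values lie in every good $U$ and every $Y$, hence in $\mu(a/A)$. Conversely, any $x\in X\cap\mu(a)$ lies in $X\cap U$ above the point $\pi(x)\in\mu(u)$, so $x=f(\pi(x))$. Thus
\[X\cap\mu(a)\subset f(\mu(u))\subset\mu(a/A)\subset X\cap\mu(a),\]
and both assertions follow.
\end{proof}

\begin{corollary}\label{C: same mu}
If $A\subset B$ and $\dim(a/B)=\dim(a/A)$, then $\mu(a/B)=\mu(a/A)$.
\end{corollary}

\begin{proof}
A witness over $A$ is a witness over $B$.
\end{proof}

\begin{lemma}\label{L: extension}
Let $a$ be a tuple and $A$ a parameter set.
\begin{enumerate}
\item For every parameter set $D$, there is an automorphism $\sigma$ over $A$ with $\dim(a/A\sigma(D))=\dim(a/A)$.
\item Every non-empty open $A$-invariant set $V\subset M^k$ contains some $b$ with $\mu(ab/A)=\mu(a/A)\times\mu(b)$.
\end{enumerate}
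\end{lemma}

\begin{proof}
Let $u$ be a basis of $a$ over $A$, and let $O$ be the locus of $\tp(u/A)$, an open set.

For (1), take $u'\in O$ independent over $AD$, and $\sigma$ over $A$ with $\sigma(u')=u$. Then $u$ is a basis of $a$ over $A\sigma(D)$.

For (2), take $(u',b')\in O\times V$ independent over $A$. Choose $\sigma$ in the same way and put $b=\sigma(b')\in V$. Then $ub$ is a basis of $ab$ over $A$. So if $X$ is a witness for $a$ with basis $u$, then $X\times M^k$ is a witness for $ab$. Now use Lemma \ref{L: witness}(1).
\end{proof}

\section{Topological 1-basedness}\label{S: 1-based}

\subsection{The Definition}
We write $\germ(a/A)$ for the germ at $a$ of the locus of $\tp(a/A)$. If $Z$ is $A$-definable and $Z\cap\mu(a)=\mu(a/A)$, then $Z$ has this germ at $a$. Indeed, $Z$ contains the locus; and by compactness each of the $A$-definable sets containing $a$, of which there are a small number, contains $Z$ near $a$.

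Now let $X$ be a witness for $ab$ over $\emptyset$. By \eqref{E: fiber} and Lemma \ref{L: witness}, $X_b\cap\mu(a)=\mu(a/b)$, so $X_b$ has germ $\germ(a/b)$ at $a$. This germ, together with its base point, is therefore coded by the class $g$ of $(a,b)$ under the $\emptyset$-definable equivalence relation
\[(x,y)\sim(x',y')\iff x=x'\text{ and }X_y,X_{y'}\text{ agree near }x.\]
Note that $a\in\dcl(g)$. Any other code is interdefinable with $g$.

\begin{definition}\label{D: 1-based}
$\mathcal M$ is \textit{topologically 1-based} if $\dim(b/g)=\dim(b/a)$ for all tuples $a$ and $b$, where $g$ codes $\germ(a/b)$.
\end{definition}

\begin{assumption}
\textbf{From now on, $\mathcal M$ is topologically 1-based.}
\end{assumption}

\subsection{Fibers of Infinitesimal Neighborhoods}

\begin{proposition}\label{P: fibers}
For all $a$, $b$ and $A$, any two of the fibers $\mu(ab/A)_y$ are equal or disjoint.
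\end{proposition}

\begin{proof}
We first reduce to $A=\emptyset$. Take a finite $A_0\subset A$ with $\dim(ab/A_0)=\dim(ab/A)$, and a real tuple $d$ with $A_0\subset\dcl(d)$. By Lemma \ref{L: extension}(1), we may assume $\dim(ab/A_0d)=\dim(ab/A_0)$. Then $\mu(ab/A)=\mu(ab/A_0)=\mu(ab/d)$ by Corollary \ref{C: same mu}. By \eqref{E: fiber}, the fiber of this set over $y$ is the fiber of $\mu(abd/\emptyset)$ over $(y,d)$. So it suffices to treat the pair $(a,bd)$ over $\emptyset$.

Assume then that $A=\emptyset$, and let $X$ and $g$ be as above. By Lemma \ref{L: extension}(1), there is $c\models\tp(b/g)$ with $\dim(b/gc)=\dim(b/g)$. The pair $(a,c)$ also lies in the class $g$, so $a$ and $g$ are interdefinable over $c$. By 1-basedness,
\[\dim(b/ac)=\dim(b/gc)=\dim(b/g)=\dim(b/a).\]
Since $(a,b)\sim(a,c)$, there is a neighborhood $U$ of $a$ with $X_b\cap U=X_c\cap U$. Shrink $U$ so that it is definable over $t$ with $\dim(abc/t)=\dim(abc/\emptyset)$. Then $\mu(abc/t)=\mu(abc/\emptyset)$. Taking fibers over $(a,c)$ gives the first equality in
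\[\mu(b/act)=\mu(b/ac)=\mu(b/a)=\{y\in\mu(b):(a,y)\in X\}.\]
The $ct$-definable condition $X_y\cap U=X_c\cap U$ holds for $y=b$, hence on this whole set. By compactness, $b$ has a neighborhood $V$ such that
\begin{equation}\label{E: constant}
X_y\cap U=X_b\cap U\quad\text{whenever }y\in V\text{ and }(a,y)\in X.
\end{equation}

For a neighborhood $W$ of $(a,b)$, let $\theta_W(x,y)$ be the statement
\[\text{`for all $x',y'$, if $(x',y)$ and $(x,y')$ lie in $X\cap W$, then $(x',y')\in X$'.}\]
By \eqref{E: constant}, $\theta_W(a,b)$ holds for every $W\subset U\times V$. Choose such a $W$ definable over $s$ with $\dim(ab/s)=\dim(ab/\emptyset)$. Then $\theta_W$ holds at every point of
\[R:=\mu(ab/s)=\mu(ab/\emptyset)=X\cap\mu(ab).\]
Since $R\subset X\cap W$, this shows that $(x,y),(x',y),(x,y')\in R$ implies $(x',y')\in R$. In other words, if $R_y$ meets $R_{y'}$, then $R_y\subset R_{y'}$. Equality follows by symmetry.
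\end{proof}

\section{Loops}\label{S: loops}

\subsection{Latin Squares}
A \textit{Latin square} is a set $L\subset S_1\times S_2\times S_3$ which projects bijectively onto each of $S_1\times S_2$, $S_1\times S_3$ and $S_2\times S_3$. For $(x,y,z)\in L$ we write $z=x\cdot y$, $y=x\ld z$ and $x=z/y$. A \textit{loop} is a set with a binary operation which has a two-sided identity and whose graph is a Latin square. Loops are axiomatized by finitely many identities in $\cdot$, $\ld$, $/$ and the identity element. An associative loop is a group.

Given $(a,b,c)\in L$, identify $S_1$ and $S_2$ with $S_3$ by $x\mapsto x\cdot b$ and $y\mapsto a\cdot y$. Then $L$ becomes the graph of the loop operation
\[z\circ w=(z/b)\cdot(a\ld w)\]
on $S_3$, with identity $c$. We call this \textit{the loop of $L$ at $(a,b,c)$}. Its divisions are also composed from the operations of $L$: the equation $z\circ w=r$ is solved by $w=a\cdot((z/b)\ld r)$ and by $z=(r/(a\ld w))\cdot b$.

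A \textit{Mal'tsev operation} is a ternary operation with $m(x,x,z)=z$ and $m(x,z,z)=x$.

\begin{lemma}\label{L: abelian}
Let $L\subset S_1\times S_2\times S_3$ be a Latin square. Suppose $L$ is closed under the coordinatewise operation $(m_1,m_2,m_3)$, where $m_i$ is a Mal'tsev operation on $S_i$. Then the loop of $L$ at any point is an abelian group.
\end{lemma}

\begin{proof}
After the identifications above, $L$ is the graph of a loop with identity $e$, and the hypothesis reads
\[m_3(x_1\circ y_1,\,x_2\circ y_2,\,x_3\circ y_3)=m_1(x_1,x_2,x_3)\circ m_2(y_1,y_2,y_3).\]
Setting all $y_i=e$ gives $m_3=m_1$, and likewise $m_3=m_2$. Call this operation $m$. Then
\begin{gather*}
x\circ y=m(x,e,e)\circ m(e,e,y)=m(x,e,y)=m(e,e,y)\circ m(x,e,e)=y\circ x,\\
(x\circ y)\circ z=m(x\circ y,e,z)=m(x,e,e)\circ m(y,e,z)=x\circ(y\circ z).\qedhere
\end{gather*}
\end{proof}

\subsection{Constructing an Open Loop}

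\begin{definition}\label{D: triangle}
A \textit{triangle} over $A$ is a triple $(a,b,c)\in M^3$ with $\dim(abc/A)=2$, each coordinate of which is algebraic over $A$ and the other two. $\mathcal M$ is \textit{non-trivial} if there is a triangle over some parameter set.
\end{definition}

\begin{definition}
An \textit{open loop} over $A$ is a loop $Q$ whose universe is an open $A$-type-definable subset of some $M^n$, and whose operations $\cdot$, $\ld$, $/$ are continuous and are restrictions of $A$-definable functions.
\end{definition}

Finite products of open loops are open loops. Since $Q$ contains a definable neighborhood of each of its points, the loop identities remain valid on the sets $\mu(a)$ for $a\in Q$.

\begin{lemma}\label{L: loop}
Let $(a,b,c)$ be a triangle over $A$, and let $L=\mu(abc/A)$.
\begin{enumerate}
\item $L\subset\mu(a)\times\mu(b)\times\mu(c)$ is a Latin square.
\item There is an open loop $Q\subset M$ over a countable set. If the loop of $L$ at $(a,b,c)$ is an abelian group, we can take $Q$ to be an abelian group.
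\end{enumerate}
\end{lemma}

\begin{proof}
Each of $ab$, $ac$ and $bc$ is a basis of $abc$ over $A$. So Lemma \ref{L: witness}(2) gives (1). It also shows that the three operations of $L$ are given by definable functions continuous near the relevant pairs. By composition, $\circ$ and its two divisions are given by definable functions which are continuous near $(c,c)$ and send $(c,c)$ to $c$.

These functions satisfy the loop identities on $\mu(c)$. By compactness, there is a definable open $U_0\ni c$ such that they are continuous on $U_0^2$ and satisfy the identities for all arguments in $U_0$. We include commutativity and associativity among the identities if they hold on $\mu(c)$. By continuity, choose definable open neighborhoods $U_0\supset U_1\supset\cdots$ of $c$ such that all three functions map $U_{k+1}^2$ into $U_k$. Then $Q=\bigcap_kU_k$ is as required.
\end{proof}

\subsection{The Closure Property}
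For an element $b$ of a loop, put
\[m_b(x,y,z)=(z\cdot b)/(x\ld(y\cdot b)).\]
This is a Mal'tsev operation: $m_b(x,x,z)=(z\cdot b)/b=z$, and $m_b(x,z,z)=x$ because $w/(x\ld w)=x$. In an abelian group, $m_b(x,y,z)=x-y+z$ for every $b$. In an open loop, continuity shows that $m_b$ restricts to a Mal'tsev operation on each $\mu(a)$.

\begin{lemma}\label{L: closure}
Let $Q$ be an open loop over $A$, let $a\in Q$, and let $B\supset A$ be a parameter set. Then $\mu(a/B)$ is closed under $m_b$ for some $b\in Q$.
\end{lemma}

\begin{proof}
Put $P=\mu(a/B)$. By Lemma \ref{L: extension}(2), there is $b\in Q$ with $\mu(a,b/B)=P\times\mu(b)$. The map $(x,v)\mapsto(x\cdot v,v)$ and its inverse $(w,v)\mapsto(w/v,v)$ are continuous and given by $B$-definable functions. So this map carries $\mu(a,b/B)$ onto $\mu(a\cdot b,b/B)$. The fiber of the latter set over $v\in\mu(b)$ is therefore $P\cdot v$. By Proposition \ref{P: fibers}, any two of these translates are equal or disjoint.

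Now let $x,y,z\in P$, and put $v=x\ld(y\cdot b)$. Then $v\in\mu(b)$ by continuity, and $x\cdot v=y\cdot b$. So $P\cdot v=P\cdot b$. Thus $z\cdot b\in P\cdot v$, which says that $m_b(x,y,z)=(z\cdot b)/v\in P$.
\end{proof}

\section{The Group and Its Structure}\label{S: group}

\subsection{Local Linearity}

\begin{definition}\label{D: loc lin}
Let $G\subset M$ be an open loop over $A$ which is an abelian group. For $a\in G^n$, the type $\tp(a/B)$ is \textit{locally linear} if $\germ(a/B)$ is the germ at $a$ of $a+H$, for some type-definable subgroup $H\leq G^n$. The group $G$ is \textit{locally linear} if this holds for all $n$, all $a\in G^n$ and all parameter sets $B\supset A$.
\end{definition}

\begin{lemma}\label{L: coset}
Let $G$ be as above, $a\in G^n$, and $B$ any parameter set. If $\mu(a/B)$ is closed under $x-y+z$, then $\tp(a/B)$ is locally linear.
\end{lemma}

\begin{proof}
Let $X$ be a witness for $a$ over $B$, so that $X\cap\mu(a)$ is closed under $x-y+z$. By compactness, choose definable open neighborhoods $G^n\supset W_0\supset W_1\supset\cdots$ of $a$ such that $x-y+z$ maps $(X\cap W_{k+1})^3$ into $X\cap W_k$. Then $C=X\cap\bigcap_kW_k$ contains $a$ and is closed under $x-y+z$. So $H=C-a$ is a type-definable subgroup. As $\bigcap_kW_k$ is open, $C$ has the same germ at $a$ as $X$, namely $\germ(a/B)$.
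\end{proof}

\subsection{Concluding}

\begin{proof}[Proof of Theorem \ref{T: intro}]
By non-triviality and Lemma \ref{L: loop}, there is an open loop $Q\subset M$ over some set $A_0$. Choose $(a,b)\in Q^2$ independent over $A_0$, and let $c=a\cdot b$. Then $(a,b,c)$ is a triangle over $A_0$, so $L=\mu(abc/A_0)$ is a Latin square.

Apply Lemma \ref{L: closure} to the point $(a,b,c)$ of the open loop $Q^3$. The resulting operation acts coordinatewise, by Mal'tsev operations on $\mu(a)$, $\mu(b)$ and $\mu(c)$, and $L$ is closed under it. By Lemma \ref{L: abelian}, the loop of $L$ at $(a,b,c)$ is an abelian group. So Lemma \ref{L: loop} gives an open loop $G\subset M$, over a countable set $A$, which is an abelian group. Its division is subtraction, so $G$ is a topological group. This proves (1) and (2).

For (3), let $d\in G^n$ and $B\supset A$. By Lemma \ref{L: closure} applied to $G^n$, the set $\mu(d/B)$ is closed under $x-y+z$. By Lemma \ref{L: coset}, $\tp(d/B)$ is locally linear.
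\end{proof}

\section{Local Linearity over Arbitrary Parameters}\label{S: parameters}

The restriction $B\supset A$ in Definition \ref{D: loc lin} matters for a general group. For example, fix $r>0$ in an ordered $\mathbb Q$-vector space, and pull back addition along the bijection $x\mapsto\max(x,2x-r)$. In the coordinates of the resulting group, $\germ(r,2r/\emptyset)$ has a corner, so it is not the germ of a coset. We show that such exceptional points can be avoided.

\begin{theorem}\label{T: all parameters}
In Theorem \ref{T: intro}, one can choose $G$ so that $\tp(a/B)$ is locally linear for all $a\in G^n$ and all parameter sets $B$.
\end{theorem}

\textbf{Fix $G$ and $A$ as constructed in Section \ref{S: group}.} A \textit{conjugate} is an image $K=\sigma(G)$ under an automorphism, equipped with the transported operations and the parameter set $A_K=\sigma(A)$. A point is \textit{generic} for $K$ if it lies in the open set $K-\acl(A_K)$. Two conjugates containing $p$ \textit{agree at $p$} if their operations $x-y+z$ coincide on $\mu(p)$, or equivalently near $(p,p,p)$. Otherwise they \textit{disagree at $p$}.

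\begin{lemma}\label{L: bounded}
There is a finite bound on the number of points at which two conjugates disagree.
\end{lemma}

\begin{proof}
Let $p\in K\cap K'$ be non-algebraic over $B=A_KA_{K'}$. Then $\mu(p,p/B)$ is the diagonal of $\mu(p)^2$. By Lemma \ref{L: closure}, it is closed under the operation $x-y+z$ of $K\times K'$. So $K$ and $K'$ agree at $p$.

Thus disagreement at $p$, which is a type-definable condition on $(p,A_K,A_{K'})$, implies $p\in\acl(A_KA_{K'})$. The bound follows by compactness.
\end{proof}

\begin{lemma}\label{L: agree}
If $e$ is generic for each of the conjugates $K$ and $K'$, then they agree at $e$.
\end{lemma}

\begin{proof}
Suppose not. For a conjugate $J$ and a set $W\subset J$, call $F\subset W$ a \textit{$(J,W)$-set} if it is the set of all points of $W$ at which $J$ disagrees with some fixed conjugate containing $W$. We prove the following by induction on $k$, contradicting Lemma \ref{L: bounded}:
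\begin{quote}
$(*)_k$ For $J\in\{K,K'\}$ and every sufficiently small neighborhood $W$ of $e$, each neighborhood of $e$ contains a $(J,W)$-set of size $k$ omitting $e$.
\end{quote}
For a given $J$ it suffices to find one such $W$, since the property passes to smaller neighborhoods. The case $k=0$ follows by comparing $J$ with itself.

Assume $(*)_k$. By symmetry, we need only prove $(*)_{k+1}$ for $K$. Choose $W\subset K\cap K'$ as in $(*)_k$, and so small that $e$ is the only point of $W$ at which $K$ and $K'$ disagree. We may take $W$ definable over $t$ with $e\notin\acl(A_Kt)$.

If $F$ is a $(K',W)$-set omitting $e$, then $F\cup\{e\}$ is a $(K,W)$-set, witnessed by the same conjugate. So each neighborhood of $e$ contains a $(K,W)$-set of size $k+1$. Applying automorphisms, the same is true of each point $p$ in the locus of $\tp(e/A_Kt)$. This locus is open, so every open $W'\ni e$ contains such a point $p\neq e$. Then the neighborhood $W'-\{e\}$ of $p$ contains a $(K,W)$-set of size $k+1$, as required.
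\end{proof}

\begin{proof}[Proof of Theorem \ref{T: all parameters}]
Let $O=G-\acl(A)$, let $a\in O^n$, and let $B$ be any parameter set. Choose a neighborhood $V\subset O^n$ of $a$, definable over $t$ with $\dim(a/Bt)=\dim(a/B)$. By Lemma \ref{L: extension}(1), there is an automorphism $\sigma$ over $Bt$ with $\dim(a/Bt\sigma(A))=\dim(a/B)$. Put $K=\sigma(G)$. Since $\sigma(V)=V$, each coordinate of $a$ is generic for $K$, as well as for $G$.

By Corollary \ref{C: same mu} and Lemma \ref{L: closure}, the set $\mu(a/B)=\mu(a/Bt\sigma(A))$ is closed under the operation $x-y+z$ of $K^n$. By Lemma \ref{L: agree}, this coincides on $\mu(a)$ with the operation $x-y+z$ of $G^n$.

It remains to move the group inside $O$. Fix $e\in O$, and choose definable open neighborhoods $O\supset W_0\supset W_1\supset\cdots$ of $e$ such that $x-y+z$ maps $W_{k+1}^3$ into $W_k$. Give $G'=\bigcap_kW_k$ the addition $(x,y)\mapsto x-e+y$. Then $G'$ is an open abelian topological group, type-definable over a countable set, with the same operation $x-y+z$ as $G$. Lemma \ref{L: coset}, applied to $G'$, finishes the proof.
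\end{proof}

\end{document}
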